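# Exact dwell-time conditions for instability and stabilization of infinite dimensional impulsive systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study linear impulsive systems on a real Banach space with dwell times in a given interval, assuming only that volumes of some finite dimension are contracted. Such a system is exponentially unstable for every dwell-time sequence if and only if its exterior powers have a concave Chetaev function on an invariant convex cone. It is input-to-state stable for some sequence if and only if, for some random timing, the averaged exterior powers have no real spectrum outside $(-1,1)$. The random timing itself may be unstable. No positivity, invertibility or Lie rank condition is needed. We also obtain formulas for the optimal exponent and local results for semilinear systems. As an application we stabilize an ODE–PDE interconnection whose flow, jumps and constant admissible timings are all unstable.

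## 1 Introduction

An impulsive system alternates a flow with jumps, and its behavior depends on the times between the jumps. The classical dwell-time theorems for input-to-state stability (ISS) [1,2] need one of the two dynamics to be stable. Dashkovskiy and Slynko [3] removed this restriction by pairing a Lyapunov function with a function of Chetaev type. They obtained a sufficient condition for ISS under all dwell times in an interval, and they asked when two stable dynamics combine into an unstable one. Stability over prescribed classes of sequences has since been characterized by Lyapunov functions [4,5,6].

This paper treats two other questions. When is the system unstable for *every* admissible sequence? When does *some* admissible sequence make it ISS? Both are governed by the lower spectral radius [7] of the transition operators, which is much less understood than the joint spectral radius. Chetaev functions on the state space, as in [8,9], cannot settle them. Indeed, every sequence may be unstable although each initial state can be steered to zero by its own sequence (Section 5.1).

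The closest results are finite dimensional. For matrices that are *assumed* to share an invariant cone, Guglielmi and Protasov characterize the lower spectral radius by concave functions called antinorms [10]; see also [11,12]. For invertible matrices, Bochi and Morris [13] use exterior powers to compute its lower limit under arbitrary small *perturbations* of the family. Castelani, Cossich, Santana and Viscovini [14] relate invariant cones in exterior powers to controllability, for connected semigroups with nonempty interior in $SL(n,\mathbb R)$. The known averaging tests for stabilizability use fast switching [15] or amount to mean square stability of a random timing [16].

Our main result is that a cone need not be assumed. Since the dwell time ranges over a connected set, exponential instability for all sequences forces an invariant convex cone and a concave Chetaev function in the exterior powers. This answers the question of [3] for linear systems, with instability required throughout the interval. Concavity then gives a necessary and sufficient averaging criterion for stabilizability, which uses first moments only and no fast switching. The same proofs apply to linear switched systems, and they show that the lower spectral radius of a connected set of matrices equals that of its polyconvex hull.

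We borrow three ideas: inserting a product between two long ones [13], obtaining constant signs from connectedness [14], and defining a concave function as an infimum over products [10]. The key step is Proposition 1, which shows that the spectral subspaces of a single nearly optimal periodic sequence detect the growth of all products. Its least norm argument resembles Blackwell's proof of approachability [17].

## 2 Preliminaries

Let $X$ be a real Banach space and $\mathcal L(X)$ the algebra of bounded operators. Spectra refer to complexifications, and $\ln0=-\infty$. We write $r(T)$ for the spectral radius and $r_{\rm e}(T)$ for the essential spectral radius, with $r_{\rm e}=0$ if $\dim X<\infty$. We also put
$$r_{\mathbb R}(T)=\max\{|z|:\ z\in(\sigma(T)\cap\mathbb R)\cup\{0\}\}.$$

Let $m_1(T)\ge m_2(T)\ge\dots$ be the moduli of the eigenvalues with $|z|>r_{\rm e}(T)$, counted with algebraic multiplicity. If this list is finite, it is continued by $r_{\rm e}(T)$. We say that $T$ has a *gap at $k$* if $m_k>m_{k+1}$. In that case the Riesz projection $P_k$ of the first $k$ eigenvalues is real and has rank $k$.

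The exterior power $\Lambda^kX$ is taken complete in the norm
$$\|\omega\|=\inf\Big\{\sum_j\prod_{i=1}^k\|x_{ij}\|:\ \omega=\sum_jx_{1j}\wedge\dots\wedge x_{kj}\Big\}.$$
The operator $\Lambda^kT$ maps $x_1\wedge\dots\wedge x_k$ to $Tx_1\wedge\dots\wedge Tx_k$. We have $\|\omega\wedge\omega'\|\le\|\omega\|\|\omega'\|$, $\Lambda^k(TU)=\Lambda^kT\,\Lambda^kU$ and
$$\|\Lambda^kT\|=\sup_{\|x_i\|\le1}\|Tx_1\wedge\dots\wedge Tx_k\|\le\|T\|^k.$$
Bounded linear maps $B:\mathbb R^k\to X$ and $C:X\to\mathbb R^k$ determine $\omega\in\Lambda^kX$ and $\ell\in(\Lambda^kX)^*$ such that
$$\det(CTB)=\langle\ell,\Lambda^kT\,\omega\rangle\quad\text{for all }T.\tag{1}$$

The next lemma is standard in nature. A proof is given in the Appendix.

**Lemma 1.** *Let $T\in\mathcal L(X)$.*

*(a) $r(\Lambda^kT)=m_1\cdots m_k$.*

*(b) If $T$ has a gap at $k$ and $\rho>m_{k+1}/m_k$, then for some $c$ and all $N\ge1$*
$$\|\Lambda^kT^N-\Lambda^k(T^NP_k)\|\le c\,(\rho\,m_1\cdots m_k)^N.$$

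## 3 Stability notions

Let $A$ generate a $C_0$-semigroup $S(t)$ on $X$, and let $J\in\mathcal L(X)$. We consider mild solutions of
$$\dot x=Ax+d_1(t),\quad t\ne\tau_n,\qquad x(\tau_n^+)=Jx(\tau_n)+d_2(n),\quad n\ge1.\tag{2}$$
Here $\tau_0=0$, $x(0)=x_0$, $d_1\in L^\infty(\mathbb R_+,X)$ and $d_2\in l^\infty(X)$. We put $\|d\|=\max\{\|d_1\|_\infty,\|d_2\|_\infty\}$. Fix $\Theta=[\theta_1,\theta_2]\subset(0,\infty)$. The sequence $(\tau_n)$ is *admissible* if all dwell times $\tau_n-\tau_{n-1}$ lie in $\Theta$, and *periodic* if they form a periodic sequence.

**Definition 1.** For a fixed sequence, (2) is *ISS* if there are $\beta\in\mathcal{KL}$ and $\gamma\in\mathcal K_\infty$ such that all solutions satisfy
$$\|x(t)\|\le\beta(\|x_0\|,t)+\gamma(\|d\|),\qquad t\ge0.$$
It is *exponentially ISS* if one can take $\beta(r,t)=ce^{-\nu t}r$ with $\nu>0$, and $\gamma$ linear. It is *locally ISS* if the estimate holds for all sufficiently small $\|x_0\|$ and $\|d\|$.

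Put $M(t)=JS(t)$. A *word* is a tuple $w=(t_1,\dots,t_n)\in\Theta^n$, possibly empty. We write
$$|w|=n,\qquad\tau(w)=t_1+\dots+t_n,\qquad M_w=M(t_n)\cdots M(t_1).$$
For concatenated words, $M_{uw}=M_wM_u$. Define
$$\lambda_k=\inf_{w\ne\emptyset}\frac{\ln\|\Lambda^kM_w\|}{k\,\tau(w)},\qquad\lambda_*=\lambda_1.$$
Then $\lambda_k\le\lambda_*$, and $\lambda_*$ is the optimal exponent achievable by timing.

**Assumption 1.** There are $K,n_0\ge1$ with $\sup_{|w|=n_0}\|\Lambda^KM_w\|<1$.

This implies $\|\Lambda^KM_w\|\le cq^{|w|}$ for some $q<1$.

**Remark 1.** Assumption 1 holds if $J$ or $S(\theta_1)$ is compact. It thus covers ODEs, parabolic equations on bounded domains and their interconnections, as well as retarded equations with delay at most $\theta_1$.

To see this, fix any $q\in(0,1)$. The image of the unit ball under $M(t)$ is covered by $N$ sets of diameter at most $q$, with $N$ independent of $t\in\Theta$. In a wedge product of $k\ge N$ vectors from this image, keep one factor from each set and subtract it from the other factors in that set. This gives
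$$\|\Lambda^kM(t)\|\le\max\{1,\|M(t)\|\}^Nq^{k-N}.$$

**Definition 2.** A *minor of order $k$* is a function $\Delta(w)=\det(CM_wB)$, with $B,C$ as in (1). It is *definite* if there is a sign $s=\pm1$ such that $s^{|w|}\Delta(w)>0$ for all words $w$.

Let $Z=\bigoplus_{k=1}^{K-1}\Lambda^kX$, with the sum of the norms.

**Definition 3.** Let $G^+\subset Z$ be a closed convex cone. Let $W:G^+\to[0,\infty)$ be concave, positively homogeneous and not identically zero, with $W(\omega)\le\|\omega\|$. We call $W$ a *concave Chetaev function* if, for some $\lambda>0$ and signs $s_k$, the operators $\mathbf M(t)=\bigoplus_{k<K}s_k\Lambda^kM(t)$ satisfy
$$\mathbf M(t)G^+\subset G^+,\qquad W(\mathbf M(t)\omega)\ge e^{\lambda t}W(\omega)\qquad(t\in\Theta,\ \omega\in G^+).$$

**Definition 4.** A *random timing* is a finitely supported probability measure $\mu$ on nonempty words whose lengths have the same parity. We put
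$$\tau(\mu)=\sum_w\mu(w)\tau(w),\qquad E_k(\mu)=\sum_w\mu(w)\Lambda^kM_w,\qquad h_k(\mu)=\ln r_{\mathbb R}(E_k(\mu)).$$
Let $u_n$ be the concatenation of $n$ independent words with law $\mu$. By subadditivity, the limit
$$v_k(\mu)=\lim_{n\to\infty}\tfrac1n\,\mathbb E\ln\|\Lambda^kM_{u_n}\|$$
exists. For the point mass at $w$ it equals $\ln r(\Lambda^kM_w)$.

## 4 Main results

**Theorem 1.** *Under Assumption 1 the following are equivalent.*

*(i) For every admissible sequence, (2) with $d=0$ has a solution such that $\limsup_n\tau_n^{-1}\ln\|x(\tau_n^+)\|>0$.*

*(ii) $\lambda_*>0$.*

*(iii) There are a set $I\subset\{1,\dots,K-1\}$, definite minors $\Delta_k$ of orders $k\in I$, weights $p_k>0$ with $\sum_{k\in I}kp_k=1$, and $c,\lambda>0$ such that*
$$\prod_{k\in I}|\Delta_k(w)|^{p_k}\ge c\,e^{\lambda\tau(w)}\quad\text{for all words }w.\tag{3}$$

*(iv) There is a concave Chetaev function.*

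*In this case $\lambda_*$ is the supremum of the rates $\lambda$ possible in (3).*

**Theorem 2.** *For any system (2), any $K\ge1$, any random timings $\mu_1,\dots,\mu_l$ and any $q_1,\dots,q_l>0$,*
$$\lambda_*\sum_iq_i\tau(\mu_i)\le\max\Big\{\max_{k<K}\frac1k\sum_iq_ih_k(\mu_i),\ \frac1K\sum_iq_iv_K(\mu_i)\Big\}.\tag{4}$$
*For each $K$, the infimum of the resulting upper bounds equals $\lambda_*$.*

**Theorem 3.** *Under Assumption 1 the following are equivalent.*

*(a) System (2) is ISS for some admissible sequence.*

*(b) It is exponentially ISS for some periodic admissible sequence.*

*(c) For some random timing $\mu$, the real spectrum of every $E_k(\mu)$, $k<K$, lies in $(-1,1)$.*

*(d) No bounded linear functional $\Psi$ on $\mathcal L(Z)$ satisfies $\Psi\big(\bigoplus_{k<K}\Lambda^kM_w\big)\ge1$ for all nonempty words of even length.*

For $X=\mathbb R^n$ this is an alternative. Either some periodic timing stabilizes the system, or a fixed linear combination of the minors of orders $1,\dots,n$ is at least $1$ on all products of even length.

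We first estimate the effect of inserting an operator between two high powers of another. If $T$ has a gap at $k$, put
$$\delta_k(U)=\det\big(P_kU|_{\operatorname{ran}P_k}\big),\qquad U\in\mathcal L(X).$$
Then $w\mapsto\delta_k(M_w)$ is a minor of order $k$. Moreover, $|\delta_k(T)|=m_1\cdots m_k$ and $\delta_k(TU)=\delta_k(T)\delta_k(U)$.

**Lemma 2.** *Let $T$ have a gap at $k$ and let $m_{k+1}/m_k<\rho<1$. There is $c$ such that for all $U,U'\in\mathcal L(X)$*
$$\|\Lambda^k(T^NUT^N)\|\le c\,(m_1\cdots m_k)^{2N}\big(|\delta_k(U)|+\rho^N\|U\|^k\big),\qquad N\ge1,\tag{5}$$
$$\delta_k(T)^{-N}\delta_k(U'T^NU)\to\delta_k(U')\delta_k(U)\qquad\text{as }N\to\infty.\tag{6}$$

**Proof.** The projection $\Pi=\Lambda^kP_k$ has rank one, and $\Pi\,\Lambda^kU\,\Pi=\delta_k(U)\Pi$. By Lemma 1(b),
$$\Lambda^kT^N=\delta_k(T)^N(\Pi+R_N),\qquad\|R_N\|\le c\rho^N.$$
Substitution into $\Lambda^k(T^NUT^N)$ gives (5). Substitution into $\Pi\,\Lambda^k(U'T^NU)\,\Pi$ gives (6). ∎

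The next statement uses neither Assumption 1 nor the connectedness of $\Theta$. Terms with zero weight are omitted from all sums.

**Proposition 1.** *Let $K\ge1$ and let $\lambda<\lambda_*$ be real. There are a nonempty word $a$, weights $p_1,\dots,p_K\ge0$ with $\sum kp_k=1$, and $c\in\mathbb R$ with the following properties. The operator $T=M_a$ has a gap at each $k<K$ with $p_k>0$, and for all words $w$*
$$\sum_{k<K}p_k\ln|\delta_k(M_w)|+p_K\ln\|\Lambda^KM_w\|\ge\lambda\tau(w)-c.\tag{7}$$

**Proof.** Replacing $M(t)$ by $e^{-\lambda t}M(t)$ subtracts $\lambda\tau(w)$ from the left side of (7). So we may assume $\lambda=0<\lambda_*$. Fix $\Omega>0$ with $\|M(t)\|\le e^{\Omega t}$ on $\Theta$. We use the Euclidean norm on $\mathbb R^K$, and the $(K+1)$-st entry of a vector is understood to be zero.

*Step 1: choice of $a$.* For a nonempty word $a$ put
$$\chi_i(a)=\frac{\ln m_i(M_a)}{\tau(a)},\qquad y(a)=\big(\max\{\chi_i(a),0\}\big)_{i=1}^K\in[0,\Omega]^K.$$
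The entries of $y(a)$ are nonincreasing, and $y_1(a)\ge\lambda_*$ by Gelfand's formula. Let $y^*$ be a point of least norm in the closure of the set of all $y(a)$. Then $y^*\ne0$. Define
$$g_k=y_k^*-y_{k+1}^*\ge0,\qquad I=\{k\le K:\ g_k>0\},\qquad g=\min_{k\in I}g_k,\qquad L=\frac\Omega g\sum_kkg_k.$$

Let $\mathcal Z$ be the set of $\zeta\in\mathbb R^K$ whose partial sums $z_k=\zeta_1+\dots+\zeta_k$ satisfy
$$-L\le z_k\le k\Omega\quad(k\le K),\qquad\sum_kg_kz_k\le0.$$
The last sum equals $\langle y^*,\zeta\rangle$, and $\mathcal Z$ lies in a ball $|\zeta|\le R$. Hence for $\zeta\in\mathcal Z$ and $0<\varepsilon<1$
$$|(1-\varepsilon)y^*+\varepsilon\zeta|^2\le(1-\varepsilon)^2|y^*|^2+\varepsilon^2R^2.$$
Fix $\varepsilon$ so small that the right side is less than $|y^*|^2$ and
$$\varepsilon(L+K\Omega)\le(1-\varepsilon)g/4.\tag{8}$$
Now choose $a$ with $y=y(a)$ so close to $y^*$ that
$$\sup_{\zeta\in\mathcal Z}|(1-\varepsilon)y+\varepsilon\zeta|<|y^*|,\qquad y_k-y_{k+1}>g/2\quad(k\in I).\tag{9}$$

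Put $T=M_a$ and $\rho=e^{-g\tau(a)/2}$. For $k\in I$ with $k<K$ we have $\chi_k(a)=y_k$ and $\chi_{k+1}(a)\le y_{k+1}$. So $T$ has a gap at $k$, with $m_{k+1}/m_k<\rho$. For these $k$ put $f_k(w)=|\delta_k(M_w)|$. Put also $f_K(w)=\|\Lambda^KM_w\|$ and
$$F(w)=\sum_{k\in I}g_k\ln f_k(w).$$

*Step 2: $F(w)>0$ whenever $\tau(w)$ is large enough.* Suppose instead that $F(w_j)\le0$ and $\tau(w_j)\to\infty$. Since $f_k(w)\le ce^{k\Omega\tau(w)}$, we may pass to a subsequence along which the limits
$$z_k=\lim_j\max\Big\{\frac{\ln f_k(w_j)}{\tau(w_j)},\,-L\Big\}\in[-L,k\Omega],\qquad k\in I,$$
exist. For $k\notin I$ put $z_k=k\Omega$.

If $z_k>-L$ for all $k\in I$, then $F(w_j)\le0$ gives $\sum g_kz_k\le0$. Otherwise $\sum g_kz_k\le-gL+\Omega\sum kg_k=0$. In both cases the $z_k$ are the partial sums of some $\zeta\in\mathcal Z$. Put $\psi=(1-\varepsilon)y+\varepsilon\zeta$.

Choose integers $N_j\to\infty$ such that the words $b_j=a^{N_j}w_ja^{N_j}$ satisfy
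$$\frac{\tau(w_j)}{\tau(b_j)}\to\varepsilon,\qquad\frac{2N_j\tau(a)}{\tau(b_j)}\to1-\varepsilon.$$
We claim that for each $k\le K$
$$\limsup_j\frac{\ln\|\Lambda^kM_{b_j}\|}{\tau(b_j)}\le(1-\varepsilon)\sum_{i\le k}y_i+\varepsilon z_k=\sum_{i\le k}\psi_i.\tag{10}$$
For $k\notin I$ and for $k=K$, this follows from Lemma 1(a) and the bound
$$\|\Lambda^kM_{b_j}\|\le\|\Lambda^kT^{N_j}\|^2\,\|\Lambda^kM_{w_j}\|.$$

For $k\in I$ with $k<K$, apply (5) with $U=M_{w_j}$ and measure exponential rates relative to $\tau(b_j)$. The factor $(m_1\cdots m_k)^{2N_j}$ has rate $(1-\varepsilon)\sum_{i\le k}y_i$. The term $|\delta_k(U)|$ has rate at most $\varepsilon z_k$. By (8), the term $\rho^{N_j}\|U\|^k$ has rate at most
$$-(1-\varepsilon)g/4+\varepsilon k\Omega\le-\varepsilon L\le\varepsilon z_k.$$
This proves (10).

By Lemma 1(a) and (10), $\sum_{i\le k}\chi_i(b_j)\le\sum_{i\le k}\psi_i+o(1)$. Write $\eta=y(b_j)$, and let $n$ be the number of its positive entries. Summation by parts gives
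$$|\eta|^2=\sum_{k\le n}(\eta_k-\eta_{k+1})\sum_{i\le k}\chi_i(b_j)\le\langle\eta,\psi\rangle+\eta_1\,o(1).$$
Therefore $\limsup_j|y(b_j)|\le|\psi|$. Since $|\psi|<|y^*|$ by (9), this contradicts the choice of $y^*$.

*Step 3: all words.* By Step 2 there is a fixed $N$ with $F(wa^N)>0$ for every word $w$. We have $f_k(wa^N)\le f_k(w)f_k(a^N)$ for $k\in I$, with equality if $k<K$. Hence $F(w)\ge-F(a^N)$ for all $w$. This is (7) with $p_k=g_k/\sum_iig_i$. ∎

Connectedness enters only through the following lemma.

**Lemma 3.** *Let $T=M_a$ have a gap at $k$, and suppose that $\delta_k(M_w)\ne0$ for all words $w$. Then this minor is definite.*

**Proof.** The family $M(t)$ is bounded and strongly continuous, so the minor is continuous on the connected set $\Theta^n$. It therefore has a constant sign $s(n)$ there, and $s(0)=1$. By (6), for given $n,n'$ and all large even $N$,
$$s(n+n'+N|a|)=s(n)s(n').$$
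The same identity for the pair $(n+n',0)$ shows that the left side equals $s(n+n')$. Hence $s(n)=s(1)^n$. ∎

**Lemma 4.** *If $\Delta$ is a definite minor of order $k$ and $\mu$ is a random timing, then*
$$\limsup_n\tfrac1n\ln\mathbb E|\Delta(u_n)|\le h_k(\mu).$$

**Proof.** By (1) and the parity condition,
$$\alpha_n:=\mathbb E|\Delta(u_n)|=\langle\ell,E^n\omega\rangle>0,$$
where $E$ is one of $\pm E_k(\mu)$. Let $R>0$ be the radius of convergence of $\sum\alpha_nz^n$, and suppose $R<1/r_{\mathbb R}(E)$. Near zero the series equals $\langle\ell,(1-zE)^{-1}\omega\rangle$. This function is analytic in a convex complex neighborhood of $[0,R]$, so it continues the series past $z=R$. But by Pringsheim's theorem, a power series with nonnegative coefficients and finite radius of convergence $R$ is singular at $z=R$. Hence $R\ge1/r_{\mathbb R}(E)$. ∎

**Proof of Theorem 1.** (i)⇒(ii). Suppose $\lambda_*\le0$. Choose nonempty words $a_j$ with $\|M_{a_j}\|\le e^{\tau(a_j)/j}$, and integers $N_j$ with $N_j\tau(a_j)\ge j\tau(a_{j+1})$. Consider the dwell-time sequence $a_1^{N_1}a_2^{N_2}\cdots$. An initial segment $w$ ending in block $j+1$ consists of complete words $a_i$ and a remainder of duration at most $\tau(w)/j$. Thus $\ln\|M_w\|\le o(\tau(w))$, and (i) fails.

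(ii)⇒(iii). Let $0<\lambda<\lambda_*$ and apply Proposition 1. Put $I=\{k<K:\ p_k>0\}$ and $\Delta_k(w)=\delta_k(M_w)$. These minors do not vanish, by (7), so they are definite by Lemma 3. By Assumption 1 the last term on the left of (7) is bounded above. Hence
$$\sum_{k\in I}p_k\ln|\Delta_k(w)|\ge\lambda\tau(w)-c'.$$
In particular $I\ne\emptyset$. Dividing by $\sum_{k\in I}kp_k\in(0,1]$ gives (3) with rate $\lambda$.

Conversely, (3) gives $\|M_w\|\ge c''e^{\lambda\tau(w)}$ with $c''>0$. Applied to the powers of each word, this yields $\lambda\le\lambda_*$. The last assertion of the theorem follows.

(iii)⇒(iv). Let $s_k$ be the sign from Definition 2, and represent $\Delta_k$ by $\ell_k,\omega_k$ as in (1). For $k\notin I$ take $\ell_k=0$, $\omega_k=0$ and $s_k=1$. Put $\ell=\bigoplus\ell_k$, $\bar\omega=\bigoplus\omega_k$ and $p=\sum p_k$. The weighted inequality of arithmetic and geometric means gives
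$$\langle\ell,\mathbf M_w\bar\omega\rangle=\sum_{k\in I}|\Delta_k(w)|\ge c^{1/p}e^{\lambda\tau(w)/p}.$$
Define
$$W(\omega)=\|\ell\|^{-1}\inf_we^{-\lambda\tau(w)/p}\langle\ell,\mathbf M_w\omega\rangle,\qquad G^+=\{\omega:\ W(\omega)\ge0\}.$$
As an infimum of continuous linear functionals, $W$ is concave, positively homogeneous and upper semicontinuous. So $G^+$ is a closed convex cone. We have $W(\bar\omega)>0$, and the empty word gives $W(\omega)\le\|\omega\|$. Restricting the infimum to words that begin with $t$ gives $W(\mathbf M(t)\omega)\ge e^{\lambda t/p}W(\omega)$. This also proves that $G^+$ is invariant.

(iv)⇒(i). Take $\omega$ with $W(\omega)>0$. Let $w_n$ consist of the first $n$ dwell times of an admissible sequence. Then
$$e^{\lambda\tau_n}W(\omega)\le\|\mathbf M_{w_n}\omega\|\le\max\{1,\|M_{w_n}\|\}^{K-1}\|\omega\|.$$
Hence $e^{-\lambda\tau_n/K}\|M_{w_n}\|\to\infty$. By the uniform boundedness principle, $e^{-\lambda\tau_n/K}M_{w_n}x_0$ is unbounded for some $x_0$. ∎

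**Proof of Theorem 2.** If $\lambda_*=-\infty$, then (4) is trivial. Otherwise let $\lambda<\lambda_*$ and apply Proposition 1. The minors occurring in (7) are definite by Lemma 3. Put $w=u_n$ in (7), take expectations, divide by $n$ and let $n\to\infty$. Jensen's inequality and Lemma 4 give, for every random timing $\mu$,
$$\lambda\tau(\mu)\le\sum_{k<K}p_kh_k(\mu)+p_Kv_K(\mu).$$
The weights $p_k$ do not depend on $\mu$. Add these inequalities for $\mu=\mu_i$ with coefficients $q_i$. Since $\sum kp_k=1$, the resulting right side is a convex combination of the terms in the maximum in (4). Letting $\lambda\uparrow\lambda_*$ proves (4).

For the point mass at $w$, the bound on $\lambda_*$ is at most $\tau(w)^{-1}\ln\|M_w\|$. This proves the last assertion. ∎

**Proof of Theorem 3.** If (a) holds, then $\|M_{w_n}\|\le\|J\|\beta(1,\tau_n)\to0$, so $\lambda_*<0$. If $\lambda_*<0$, repeat periodically a word with $\|M_w\|<1$. Variation of constants then gives (b). Thus (a), (b) and $\lambda_*<0$ are equivalent.

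If $\|M_w\|<1$, then $\Lambda^kM_w^{2n}\to0$ for each $k\ge1$. So (b) implies (d).

Suppose (c) fails. Consider the convex hull of the operators $\bigoplus_{k<K}\Lambda^kM_w$, over nonempty words of even length. Each of its elements has spectral radius at least $1$, so the hull misses the open unit ball of $\mathcal L(Z)$. The Hahn–Banach theorem gives a functional $\Psi$ of norm one with $\Psi\ge1$ on the hull. So (d) implies (c).

Finally, (c) gives $h_k(\mu)<0$ for $k<K$, and Assumption 1 gives $v_K(\mu)<0$. Then $\lambda_*<0$ by Theorem 2. ∎

**Remark 2.** Let $X=\mathbb R^2$, let $S(t)$ be the rotation by $\pi t$, and let $J=\operatorname{diag}(2,0)$. The measure giving equal mass to the dwell times $1$ and $2$ satisfies (c), since all its averages vanish. Yet every product of $n$ factors $M(1),M(2)$ has norm $2^n$. So Theorem 3 fails for the disconnected set $\Theta=\{1,2\}$. For $\Theta=[1,2]$, the test succeeds although all sequences that it samples are unstable. Here the dwell time $3/2$ is stabilizing.

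The next result is an analogue of the formula of [13] that involves no perturbation of the system.

**Corollary 1.** *If there is no definite minor of order less than $K$, then $\lambda_*=\lambda_K$. In particular, if $X=\mathbb R^n$ and there is no definite minor of order less than $n$, then*
$$\lambda_*=\frac1n\min_{t\in\{\theta_1,\theta_2\}}\Big(\operatorname{tr}A+\frac{\ln|\det J|}{t}\Big).$$

**Proof.** By Lemma 3, the weights in (7) are $p_k=0$ for $k<K$ and $p_K=1/K$. Applying (7) to powers of words gives $\lambda_K\ge\lambda$ for every $\lambda<\lambda_*$. For the second statement, use $\|\Lambda^nM_w\|=|\det J|^{|w|}e^{\tau(w)\operatorname{tr}A}$. ∎

**Remark 3.** All the above statements about products hold, with the same proofs, for any bounded strongly continuous family $M$ on a connected parameter space, when each parameter is assigned a duration in $[\theta_1,\theta_2]$.

For example, take a switched system $\dot x=A_{\sigma(t)}x$ in $\mathbb R^n$ with finitely many modes. The piecewise constant signals on $[0,1]$ form a path connected space, with the measure of the set where two signals differ as distance. So (c) and (d) characterize its stabilizability by a state independent signal.

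The *polyconvex hull* of a compact set $\mathcal M\subset\mathbb R^{n\times n}$ consists of the matrices $N$ for which $(\Lambda^kN)_{k=1}^n$ is a convex combination of the tuples $(\Lambda^kM)_{k=1}^n$, $M\in\mathcal M$.

**Corollary 2.** *A compact connected set $\mathcal M$ of real matrices and its polyconvex hull have the same lower spectral radius $\inf\|M_j\cdots M_1\|^{1/j}$.*

**Proof.** Use Remark 3 with parameter space $\mathcal M$, unit durations and $K=n+1$. If $N_1,\dots,N_j$ lie in the hull, the product $\mu$ of their representing measures satisfies $E_k(\mu)=\Lambda^k(N_j\cdots N_1)$. Then (4) gives $j\lambda_*\le\ln\|N_j\cdots N_1\|$. The reverse inequality between the radii holds because the hull contains $\mathcal M$. ∎

For the convex hull this fails, as $\mathcal M=SO(2)$ shows.

The classical first approximation argument (cf. [18]), given in the Appendix, carries the criteria over to semilinear systems.

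**Corollary 3.** *Add $f(x)$ to the flow and $g(x)$ to the jump in (2). Let $f,g:X\to X$ be Lipschitz near zero, with $\|f(x)\|+\|g(x)\|=O(\|x\|^{1+\alpha})$ for some $\alpha>0$. If $\lambda_*<0$, the resulting system is locally ISS for some periodic admissible sequence. If $\lambda_*>0$, it is locally ISS for no admissible sequence.*

## 5 Interconnection of an ODE and a PDE

On $X=L^2(0,\pi)\times\mathbb R$ consider, with disturbances added as in (2),
$$\begin{gathered}\partial_tx=2\partial_{zz}x,\quad x(0,t)=x(\pi,t)=0,\qquad\dot y=y,\\ x^+=x+\varphi y,\qquad y^+=y-\int_0^\pi\varphi x\,dz.\end{gathered}\tag{11}$$
Here $\varphi(z)=\sqrt{240/\pi^5}\,z(\pi-z)$, so that $\|\varphi\|^2=8$. The flow is unstable. The jump operator is the identity plus a skew operator of rank two. It has spectral radius $3$ and decreases the Hilbert norm of no state.

**Proposition 2.** *Let $\Theta=[\ln3,\ln27]$. System (11) is exponentially unstable for every constant dwell time in $\Theta$, but $\lambda_*\le-1/15$. Hence it is exponentially ISS for some periodic admissible sequence.*

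The proof is in the Appendix. The bound on $\lambda_*$ uses only the spectra of $M(\ln3)$ and $M(\ln27)$. No condition that guarantees stability on a whole subinterval of $\Theta$, such as that of [3], can hold here.

The operators $M(t)$ map $X$ boundedly into $H_0^1(0,\pi)\times\mathbb R$, so the same bound on $\lambda_*$ holds in that space. By Corollary 3, a periodic sequence gives local ISS there when the term $-x^3$ used in [3] is added to the heat equation.

### 5.1 An example with stable flow and stable jumps

Let $X=\mathbb R^2\times\mathbb R^2$, $\Theta=[1,2]$ and $H=\operatorname{diag}(16,1)$. Let $e^{tQ}$ be the rotation by $2\pi t$, and consider
$$\dot x_1=Qx_1-x_1,\quad\dot x_2=x_1+Qx_2-x_2,\qquad x_1^+=Hx_2,\quad x_2^+=0.$$
The flow is exponentially stable and $J^2=0$. We have
$$M(t)(\xi,0)=(te^{-t}He^{tQ}\xi,\,0).$$
On this invariant plane the determinant is $16t^2e^{-2t}\ge64e^{-4}>1$. So (3) holds with a single minor of order two, and every admissible sequence is exponentially unstable.

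However, after one jump every state has the form $(\xi,0)$. Choosing $t$ so that $e^{tQ}\xi$ lies on the second axis multiplies its norm by at most $1/e$. Thus every initial state can be steered to zero, and no function $W\le\|\cdot\|$ on $X$ can be positive somewhere and nondecreasing along all admissible steps from there. The exterior powers in Theorem 1 cannot be dispensed with.

## 6 Conclusions

For linear impulsive systems with dwell times in an interval, we have characterized both exponential instability for all sequences and ISS for some sequence. Under Assumption 1, the only obstructions to stabilization by timing are convex ones in the exterior powers, whatever the stability of the flow and of the jumps.

Our nonlinear statements are local and leave out the case $\lambda_*=0$. We also give no bound on the period of a stabilizing sequence, and no algorithm that always terminates when there is none.

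## 7 Appendix

### 7.1 Proof of Lemma 1

Let $P$ be the Riesz projection of the eigenvalues of modulus greater than some $\varrho>r_{\rm e}(T)$. It has finite rank. Expanding $T^Nx_i=T^NPx_i+T^N(1-P)x_i$ in a wedge product gives
$$\|\Lambda^kT^N-\Lambda^k(T^NP)\|\le\sum_{j=0}^{k-1}\binom kj\|\Lambda^j(T^NP)\|\,\|T^N(1-P)\|^{k-j},\tag{12}$$
where $\Lambda^0$ is the identity of $\mathbb R$. By finite dimensional linear algebra, $r(\Lambda^j(TP))$ equals $m_1\cdots m_j$ for $j\le\operatorname{rank}P$ and is zero otherwise.

For (b) take $P=P_k$, so that $r(T(1-P))=m_{k+1}$. Each term in (12) then has exponential growth factor at most $m_1\cdots m_{k-1}m_{k+1}$, as required.

For (a) take $\varrho>m_k$. Then $\Lambda^k(TP)=0$, and (12) gives $r(\Lambda^kT)\le\max_{j<k}m_1\cdots m_j\varrho^{k-j}$. Letting $\varrho\downarrow m_k$ yields $r(\Lambda^kT)\le m_1\cdots m_k$.

If $m_k>r_{\rm e}(T)$, choose $P$ of rank at least $k$. The reverse inequality then follows from $\Lambda^k(T^NP)=\Lambda^kT^N\,\Lambda^kP$.

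It remains to treat $m_k=r_{\rm e}(T)>0$. We use induction on $k$, the case $k=1$ being clear. Put
$$D_j(U)=\sup\big\{|\det(\ell_i(Ux_l))_{i,l\le j}|:\ \ell_i\in X^*,\ \|\ell_i\|\le1,\ \|x_l\|\le1\big\}.$$
Then $\|\Lambda^jU\|\le D_j(U)\le j!\,\|\Lambda^jU\|$. The first inequality is obtained by expressing $Ux_1\wedge\dots\wedge Ux_j$ in an Auerbach basis of the span of its factors.

Let $U=T^N$. By induction $D_{k-1}(U)>0$. Choose $B$ and $C$, formed from $k-1$ vectors and functionals of norm at most one, with $|\det(CUB)|\ge D_{k-1}(U)/2$. Border this determinant by one more vector and functional. Schur's formula gives
$$\|U-UB(CUB)^{-1}CU\|\le2D_k(U)/D_{k-1}(U).$$
The subtracted operator has finite rank. Taking $N$-th roots and letting $N\to\infty$, we get $r_{\rm e}(T)\le r(\Lambda^kT)/r(\Lambda^{k-1}T)$. This completes the induction. ∎

### 7.2 Proof of Corollary 3

By Gronwall's inequality, for small $x$ and $d$ the solution exists over one dwell time $t$ and is bounded there by $c(\|x\|+\|d\|)$. After the jump it equals
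$$M(t)x+h,\qquad\|h\|\le c(\|x\|^{1+\alpha}+\|d\|).\tag{13}$$
If $\lambda_*<0$, repeat a word with $\|M_w\|<q<1$. For small data, the state after one period has norm at most $q\|x\|+c'\|d\|$. Iteration gives local ISS.

Now let $\lambda_*>0$ and fix an admissible sequence. Let $\Phi(n,m)$ be the linear transition operator from $\tau_m^+$ to $\tau_n^+$, and put
$$b=\inf_{N\ge1}\tfrac1N\ln\sup_m\|\Phi(m+N,m)\|\ge\theta_1\lambda_*>0.$$
Choose $\nu>0$ with $(1+\alpha)(b-\nu)>b+\nu$. By submultiplicativity, $\|\Phi(n,m)\|\le c_1e^{(b+\nu)(n-m)}$.

For each $N$ there are $m$ and $\xi_0\ne0$ such that $\xi_j=\Phi(m+j,m)\xi_0$ satisfies $\|\xi_N\|\ge\frac12e^{bN}\|\xi_0\|$. Let $n$ maximize $e^{-(b-\nu)j}\|\xi_j\|$ over $0\le j\le N$, and rescale so that $\|\xi_n\|=\varepsilon$. Then
$$\|\xi_j\|\le\varepsilon e^{-(b-\nu)(n-j)}\quad(j\le n),\qquad\|\xi_0\|\le2\varepsilon e^{-\nu N}.$$

Let $x_j$ be the value at $\tau_{m+j}^+$ of the undisturbed nonlinear solution that starts from $\xi_0$. Suppose $j\le n$ and $\|x_i\|\le2\varepsilon e^{-(b-\nu)(n-i)}$ for all $i<j$. Then (13) gives
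$$\|x_j-\xi_j\|\le cc_1\sum_{i<j}e^{(b+\nu)(j-1-i)}\|x_i\|^{1+\alpha}\le c_2\varepsilon^{1+\alpha}e^{-(b-\nu)(n-j)},$$
with $c_2$ independent of $N$ and $\varepsilon$. Fix $\varepsilon$ so small that (13) applies and $c_2\varepsilon^\alpha\le\frac12$. By induction the estimate holds up to $j=n$, so $\|x_n\|\ge\varepsilon/2$.

If $m=0$, this solution has initial state $\xi_0$. Otherwise it is produced from the zero state by the single disturbance $d_2(m)=\xi_0$. Since $\xi_0\to0$ as $N\to\infty$, local ISS fails. ∎

### 7.3 Proof of Proposition 2

Put $s=e^t\in[3,27]$. In the orthonormal sine basis, completed by the $y$-axis, $S(t)$ is diagonal with entries $\eta_j=s^{-2j^2}$ and $s$. The operator $J$ has all diagonal entries equal to $1$, and its singular values are $3,3,1,1,\dots$. The inequalities of Weyl and Horn [19] give, for $M(t)$,
$$m_1\le3s,\qquad m_1\cdots m_k\le9s\,\eta_1\cdots\eta_{k-1}\quad(k\ge2).\tag{14}$$

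*Constant dwell times.* For $k\ge3$, (14) implies
$$m_k^k\le3^{3-2\sum_{j<k}j^2}\le3^{-k(k-1)}.$$
Hence $\sum_{k\ge3}m_k\le1/6$. By Lidskii's theorem [19], the trace of the trace class operator $M(t)$ is the sum of its eigenvalues. Therefore
$$3<s+\sum_j\eta_j=\operatorname{tr}M(t)\le2m_1+\tfrac16,$$
and $r(M(t))>1$.

*The real spectrum for $s=3$.* The sine coefficients of $\varphi$ satisfy $\varphi_1^2=7680/\pi^6>7.9$, $\varphi_2=0$ and $\sum\varphi_j^2=8$. The operator $M(\ln3)$ is compact, and the equations for an eigenvalue $\zeta$ are
$$(\zeta-\eta_j)x_j=3\varphi_jy,\qquad(\zeta-3)y=-\sum_j\varphi_j\eta_jx_j.$$
For $\zeta=\eta_1=1/9$ they force $y=0$ and then $x=0$. Any other real eigenvalue outside $[0,\eta_2]$ is a zero of
$$F(\zeta)=\zeta-3+3\sum_j\frac{\varphi_j^2\eta_j}{\zeta-\eta_j}.$$
There is no such zero:

- For $\zeta<0$, clearly $F(\zeta)<0$.
- For $\eta_2<\zeta<\eta_1$, we have $F(\zeta)\le\frac19-3+\frac{24\eta_3}{\eta_2-\eta_3}<0$.
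- For $\zeta=\frac19+u$ with $u>0$, we have $F(\zeta)\ge u+\frac{7.9}{3u}-\frac{26}9\ge2\sqrt{7.9/3}-\frac{26}9>0$.

Thus $r_{\mathbb R}(M(\ln3))\le\eta_2=3^{-8}$.

*The optimal exponent.* Let $\mu_1$ and $\mu_2$ be the point masses at $\ln3$ and $\ln27$. By the last bound, (14) and Lemma 1,
$$h_1(\mu_1)\le-8\ln3,\quad v_2(\mu_1)\le\ln3,\qquad h_1(\mu_2)\le4\ln3,\quad v_2(\mu_2)\le-\ln3.$$
Theorem 2 with $K=2$, $q_1=9$ and $q_2=17$ gives
$$60\lambda_*\le\max\{-72+68,\ \tfrac12(9-17)\}=-4.\qquad∎$$
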